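# Sharp threshold for the energy decay of an anharmonic particle in a finite environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle in an anharmonic well is coupled with strength $\varepsilon$ to each of $N$ harmonic oscillators that start almost at rest. Simulations by Manchein, Rosa and Beims placed the onset of the time averaged energy decay at $N=13$–$15$. We prove that at weak coupling the onset lies at $N\asymp\varepsilon^{-2/3}$. If $N^3\varepsilon^2\to0$, the particle keeps its energy for any fixed number of damping times $(N\varepsilon^2)^{-1}$. If $N^3\varepsilon^2\to\infty$ and $N\varepsilon^2\to0$, the energy of each trajectory follows an explicit decay law. The threshold is sharp for regularly placed frequencies, and sharp up to a logarithm for random ones. The decay law holds up to times $o(N^2)$, although the environment has recurrences at times of order $N$.

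## 1. Introduction

Friction can arise in a conservative model when a particle shares its energy with many harmonic oscillators [1,2]. A finite environment can also give this energy back. It is therefore natural to ask how many oscillators are needed to damp the particle.

Manchein, Rosa and Beims [3], continuing [4], studied this question numerically for a ratchet well. At the one coupling they used, the time averaged energy began to decay, and the motion became chaotic, for $13\le N\le15$. They attributed the chaos to overlapping resonances. They linked the onset of decay to the growth of recurrence times, and expected it to be insensitive to the parameters. Related numerical studies include [5,6].

The rigorous results known to us treat environments that are effectively continuous during the decay. The limit theorems of [7,8] send $N\to\infty$ on a fixed time interval. Soffer and Weinstein [9] proved power-law damping of a nonlinear mode through the resonance of one of its harmonics with a continuum. Bonetto and Maiocchi [10] control a harmonic probe in a finite chain up to times of order $N$, and take $N$ much larger than the damping time. In our notation that condition is $N\gg\varepsilon^{-1}$. It is the usual requirement in linear problems that the golden-rule width exceed the level spacing (see [11]).

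We show that an anharmonic particle needs only $N\gg\varepsilon^{-2/3}$ oscillators, and that this cannot be improved. In the range $\varepsilon^{-2/3}\ll N\ll\varepsilon^{-1}$ the decay continues through an unbounded number of recurrences. The frequency of the particle drifts as it loses energy, so the signals returning from the environment are out of tune with it.

Several ideas behind this picture are classical: Chirikov's overlap criterion [12], the $2/3$ power in the width of a resonance with an oscillator at rest [13], and the distinction between fast and slow passage through resonances in stellar dynamical friction [14]. Our contribution is to prove both sides of the threshold for the full equations, with a diverging number of degrees of freedom.

Section 2 defines the model, and Section 3 states the results and applies them to the ratchet well. Section 4 gives the proofs, first for small and then for large $N$. Section 5 concludes.

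## 2. The model

The equations of [3] are

$$
\ddot X+V'(X)=\gamma\sum_{j=1}^N\Big(x_j-\frac{\gamma X}{\mu w_j^2}\Big),\qquad \ddot x_j+w_j^2x_j=\frac{\gamma}{\mu}X, \tag{1}
$$

with frequencies $w_j\in[a,b]$, $a>0$. Put $P=\dot X$ and

$$
\varepsilon=\gamma/\sqrt\mu,\qquad \eta=N\varepsilon^2,\qquad \alpha=N^3\varepsilon^2 .
$$

The conserved energy is $E+\sum_jE_j$, where

$$
E=\tfrac12P^2+V(X),\qquad E_j=\tfrac{\mu}{2}\Big[\dot x_j^2+w_j^2\Big(x_j-\frac{\gamma X}{\mu w_j^2}\Big)^2\Big].
$$

The potential is a smooth well with a single minimum $V(0)=0$. Below the barrier the uncoupled orbits are periodic, with frequency $\omega(E)$ and angle $\theta$. We write

$$
X=\sum_mX_m(E)e^{im\theta},\qquad P=\sum_mP_m(E)e^{im\theta},\qquad P_m=im\omega X_m .
$$

All limits are taken along sequences of systems with $N\to\infty$ and with $V,a,b$ fixed. The particle starts in the well with a fixed energy $E_0>0$ below the barrier, and

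$$
\max_jE_j(0)=o(1/N).
$$

All initial phases are arbitrary. Energy conservation gives $E\le E_0+o(1)$, so $P$ is bounded.

Let $\rho$ be a positive $C^2$ probability density on $[a,b]$, extended by zero. The environment is *regular* if $\int_a^{w_j}\rho=j/N$. It is *random* if the $w_j$ are independent with density $\rho$. The choices in [3] are $[a,b]=[1.1,2.1]$, $\rho\propto w^2$, $\varepsilon^2=10^{-3}$ and $E_0=0.02$.

## 3. Onset of the time averaged energy decay

For small environments we only need to exclude strong clustering of the frequencies.

**Theorem 1.** *Suppose that $\omega'(E_0)\ne0$ and that, for some fixed $C_0$,*

$$
\#\{(i,j):|w_i-w_j|\le1/N\}\le C_0N. \tag{2}
$$

*If $N^3\varepsilon^2\to0$, then for every $\tau_0>0$,*

$$
\sup_{0\le t\le\tau_0/\eta}|E(t)-E_0|\to0 .
$$

For large environments define the golden-rule rate

$$
\Gamma(E)=\pi\sum_{k\ge1}\rho(k\omega(E))\,|X_k(E)|^2 .
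$$

Call an energy interval $\Lambda=[E_1,E_0]$, $E_1>0$, *admissible* if:

- $\omega'\neq0$ and $\Gamma>0$ on $\Lambda$;
- none of the intervals $k\omega(\Lambda)$, $k\ge1$, contains $a$ or $b$;
- those of them that lie in $[a,b]$ are pairwise disjoint.

**Theorem 2.** *Let $\Lambda$ be admissible. Suppose that the solution of*

$$
d\mathcal E/d\tau=-\Gamma(\mathcal E),\qquad \mathcal E(0)=E_0,
$$

*stays in $\Lambda$ for $\tau\le\tau_0$. Suppose also that $\eta\to0$ and that, uniformly over intervals $I\subset[a,b]$,*

$$
\frac{\#\{j:w_j\in I\}}{N}-\int_I\rho=o(1)\,\big(\eta+\sqrt\eta\,|I|\big)^{1/2}. \tag{3}
$$

*Then*

$$
\sup_{0\le t\le\tau_0/\eta}|E(t)-\mathcal E(\eta t)|\to0 .
$$

*Oscillators at a fixed distance from all the intervals $k\omega(\Lambda)$ keep $E_j=o(1/N)$ during this time, so there is no equipartition.*

Let $\langle E\rangle$ be the average of $E$ over $0\le t\le\tau_0/\eta$, for any fixed $\tau_0>0$.

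**Corollary.** *Suppose that $\omega'(E_0)\neq0$, $\Gamma(E_0)>0$, $a,b\notin\omega(E_0)\mathbb Z$ and $\eta\to0$. For the regular environment,*

$$
N\varepsilon^{2/3}\to0\ \Longrightarrow\ \langle E\rangle\to E_0,\qquad\quad N\varepsilon^{2/3}\to\infty\ \Longrightarrow\ \limsup\,\langle E\rangle<E_0 .
$$

*For the random environment the same holds in probability, with the second hypothesis replaced by $N\varepsilon^{2/3}/(\log N)^{2/3}\to\infty$.*

*Proof.* The regular environment satisfies (2). The left side of (3) is $O(1/N)=O(\sqrt{\eta/\alpha})$, so (3) holds when $\alpha\to\infty$.

For the random environment the left side of (2) has mean $O(N)$. Hence (2) holds with probability close to one when $C_0$ is large. Bernstein's inequality and a union bound on a grid of mesh $1/N$ show that, with probability tending to one, the left side of (3) is $O(\sqrt{|I|\log N/N}+\log N/N)$ for all $I$. This gives (3) when $\alpha/\log^2N\to\infty$.

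Finally, $[E_1,E_0]$ is admissible for $E_1$ close to $E_0$. Theorem 2 then gives a definite energy loss during a positive fraction of the averaging time, while $E\le E_0+o(1)$ throughout. ∎

The ratchet well of [3] is, up to an additive constant, a positive multiple of $-\sin u-\frac14\sin2u$, where $u=2\pi(X-X_0)$. It is normalized by $V''(0)=1$. At the minimum, $\cos u=(\sqrt3-1)/2$ and $\sin u>0$. Up to positive factors,

$$
V'''(0)\propto-\cos u\ne0,\qquad V''''(0)\propto-\sin u\,(1+8\cos u)<0 .
$$

The small-amplitude expansion [15, §28] gives

$$
\omega'(0)=\tfrac18V''''(0)-\tfrac5{24}V'''(0)^2<0,\qquad |X_2|\sim\tfrac1{12}|V'''(0)|\,E .
$$

Since $\omega$ and $|X_2|^2$ are analytic in $E$, the Corollary applies to all $E_0$ with $1.1<2\omega(E_0)<2.1$, apart from isolated values.

For small $E_0$ only the second harmonic lies in the band, and every $[E_1,E_0]$ is admissible. Theorem 2 then holds for every $\tau_0$, and

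$$
\mathcal E(\tau)\sim\frac{144}{\pi\rho(2)V'''(0)^2\,\tau}\qquad(\tau\to\infty).
$$

Thus the limiting decay is a power law with exponent $-1$.

The following heuristic, which is not used in the proofs, explains the threshold. An oscillator that has absorbed energy $\Delta$ creates a resonance of width $(\varepsilon\sqrt\Delta)^{1/2}$. Equating this width with $\Delta$ gives $\Delta\sim\varepsilon^{2/3}$. So $N\varepsilon^{2/3}$ is the overlap parameter of neighbouring resonances. The coupling in [3] has $\varepsilon^{-2/3}=10$, which is the order of the onset observed there.

## 4. Nonlinear analysis

We use the time $s=t/\ell$, where $\ell$ will be chosen separately in each regime. A prime on a function of time means $d/ds$. Define

$$
\lambda_j=\ell w_j,\qquad \beta_j=\frac{\ell^3\varepsilon^2}{w_j^2},\qquad c_j=\ell^2\gamma\Big(x_j-\frac{\gamma X}{\mu w_j^2}-\frac{i\dot x_j}{w_j}\Big),
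$$

$$
f=\sum_j\operatorname{Re}c_j,\qquad e_j=\ell E_j=\frac{|c_j|^2}{2\beta_j}.
$$

For any smooth function $H(E,\theta)$, Eqs. (1) give

$$
c_j'=i\lambda_jc_j-\beta_jP,\qquad H'=\ell\omega\,\partial_\theta H+\ell^{-1}f\,\partial_PH. \tag{4}
$$

Here $\partial_P$ is taken at fixed $X$ and $c_j$. In particular $\ell E'=fP$, $e_j'=-P\operatorname{Re}c_j$, and $|(\sqrt{e_j})'|\le C\sqrt{\beta_j}$.

Both proofs use a form of the large sieve inequality [16]. Let $m_j=\#\{i:|\lambda_i-\lambda_j|\le1\}$.

**Lemma 1.** *For any constants $\kappa_j$,*

$$
\int_{s_0}^{s_0+1}\Big|\sum_j\kappa_jc_j\Big|^2ds\le C\sum_jm_j\beta_j|\kappa_j|^2\big(e_j(s_0)+\beta_j\big).
$$

*Proof.* Majorize the indicator of a unit interval by a nonnegative function whose Fourier transform is supported in $[-1,1]$. Expanding the square and using $2|a_ia_j|\le|a_i|^2+|a_j|^2$ gives

$$
\int_0^1\Big|\sum_j a_je^{i\lambda_js}\Big|^2ds\le C\sum_j m_j|a_j|^2 .
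$$

Solve (4) from time $s_0$. This inequality bounds the free part of $\sum\kappa_jc_j$. The forced part is a convolution of $\sum\kappa_j\beta_je^{i\lambda_js}$ with the bounded function $P$. It is bounded by Cauchy–Schwarz and the same inequality. ∎

### 4.1. $N\ll\varepsilon^{-2/3}$

We prove Theorem 1. Take $\ell=N$, so that $\beta_j\asymp\alpha\to0$ and the time range is $s\le\tau_0N/\alpha$. Assume $\omega'(E_0)<0$. For the other sign, reverse the order on the frequency axis.

To lose a fixed amount of energy, the particle must cross a number of order $N$ of gaps between resonances. We show that it cannot cross them fast enough.

**Step 1: removing the nonresonant harmonics.** Let $k_j\ge1$ minimize $|w_j-k\omega(E_0)|$. Fix a compact neighbourhood $\Lambda$ of $E_0$ on which $\omega'<0$ and $|w_j+m\omega|\ge c$ for all $m\ne-k_j$.

The $k_j$ take boundedly many values. In this subsection $m_j$ counts only indices $i$ with $k_i=k_j$. Lemma 1 remains true, since it can be applied to each group. Put

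$$
p=N\omega(E),\qquad \nu_j=\lambda_j/k_j,\qquad \Phi=f/N,
$$

$$
U_j=P_{-k_j}e^{-ik_j\theta},\qquad q_j=\sum_{m\ne-k_j}\frac{P_me^{im\theta}}{i(w_j+m\omega)}.
$$

The $\theta$-average of $Pq_j$ is imaginary and that of $PU_j$ is real. Hence there are uniformly smooth functions $h_j,\tilde h_j$ with $\omega\partial_\theta h_j=P\operatorname{Re}q_j$ and $\omega\partial_\theta\tilde h_j=P\operatorname{Im}U_j$. Define

$$
S_j=\operatorname{Re}(c_jU_j),\qquad T_j=\frac{\operatorname{Im}(c_jU_j)+\beta_j\tilde h_j/N}{k_j},\qquad B_j=\frac{\operatorname{Re}(c_jq_j)}{N}+\frac{\beta_jh_j}{N^2},
$$

and $B=\sum B_j$. Differentiating with (4) gives the exact identities

$$
\begin{aligned}
(e_j+B_j)'&=-S_j+\Phi\,\partial_PB_j,\\
(NE-B)'&=\textstyle\sum_jS_j-\Phi\,\partial_PB,\\
T_j'&=(\nu_j-p)S_j+\Phi\,\partial_PT_j .
\end{aligned}\tag{5}
$$

Write $\mathsf S(z)=\sum S_j/(\nu_j-z)$ and $\mathsf T(z)=\sum T_j/(\nu_j-z)$. For a time-dependent $z$,

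$$
\frac{d}{ds}\mathsf T(z)=\sum_jS_j-(p-z)\mathsf S(z)+\Phi\,\partial_P\mathsf T(z)+z'\,\partial_z\mathsf T(z). \tag{6}
$$

**Step 2: a moving barrier.** Fix a small $\kappa>0$. Call a point $g$ *good* if

$$
\sum_{|\nu_j-g|\le d}m_j\le C_1d\qquad\text{for all }d>0. \tag{7}
$$

By (2) and the Hardy–Littlewood maximal inequality, we can fix $C_1\ge1$ so that the points that are not good have measure at most $\kappa N/2$. For good $g$,

$$
|\nu_j-g|\ge1/C_1,\qquad m_j\le C(1+|\nu_j-g|)^{1/2}. \tag{8}
$$

For the second bound, note that at least $m_j/2$ of the frequencies counted by $m_j$ lie in one unit interval. Each of them has $m_i\ge m_j/2$, so (7) applies.

Lemma 1 now gives $\|\Phi\|_{L^2}=o(1)$ on unit intervals. Thus $E$ changes by $o(1)$ in unit time.

Let $\bar p(s)=\int_{s-1}^sp$ for $s\ge1$, and $\bar p(s)=\bar p(1)$ for $s\le1$. The interval $[\bar p(0)+2,\bar p(0)+2+\kappa N]$ contains at least $\kappa N/8$ good points $g_0<g_1<\cdots$ with spacings at least $2$. Set $K=10\tau_0/\kappa$. We claim that, for large $N$,

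$$
\bar p(s)<g_{\lfloor\alpha s/K\rfloor}\qquad(0\le s\le\tau_0N/\alpha). \tag{9}
$$

This implies $E\ge E_0-C\kappa-o(1)$, with $C$ independent of $\kappa$, and so proves the theorem.

Suppose that (9) first fails at $s_*$, and let $g=g_{\lfloor\alpha s_*/K\rfloor}$. Then $s_*>1$, and $E$ stays well inside $\Lambda$ up to time $s_*$. The spacing of the $g_i$ gives

$$
\bar p(s_*)=g,\qquad g-\bar p(s)\ge\frac{\alpha(s_*-s)}{K}-1\quad(s\le s_*). \tag{10}
$$

At the start $s_0$ of the current step of the barrier,

$$
\bar p(s_0)\le g-2,\qquad s_*-s_0\le K/\alpha. \tag{11}
$$

**Step 3: energy does not accumulate near $g$.** Let $M=2\pi/\min_\Lambda|\omega'|+E_0+2$. We show that there is a fixed $r_0\ge1$ such that, on $[0,s_*]$,

$$
\sum_{|\nu_j-g|\le r}e_j\le Mr\qquad\text{for all }r\ge r_0. \tag{12}
$$

This holds on $[0,1]$, where every $e_j$ is $o(1)$. Assume it on $[0,s_1]$, with $1\le s_1\le s_*$. By continuity it suffices to obtain (12) at $s_1$ with $M-1$ in place of $M$. For $r\ge N$ this follows from energy conservation. The constants in this step may depend on $M,K,C_1$, but not on $r_0$.

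For $r_0\le r\le CN$, write $\mathcal O_r$ for any function whose $L^3$ norm on unit subintervals of $[0,s_1]$ is at most $C\sqrt\alpha\,r^{-1/6}$. Then

$$
|\kappa_j|\le\frac{C}{r+|\nu_j-g|}\quad\Longrightarrow\quad\sum_j\kappa_jc_j=\mathcal O_r. \tag{13}
$$

To prove this, split the sum into dyadic blocks $d\le r+|\nu_j-g|<2d$. By (7), (12) and Cauchy–Schwarz, each block is pointwise at most $C\sqrt\alpha$. By (8) and Lemma 1, its $L^2$ norm is at most $C\sqrt\alpha\,d^{-1/4}$. Its $L^3$ norm is therefore at most $C\sqrt\alpha\,d^{-1/6}$, and these bounds are summable. The whole sum is also pointwise $O(\log N)$.

The weights in (13) may depend on a fixed number of parameters in a box of bounded size, provided their derivatives obey the same bound. The estimate then holds for the supremum over the parameters, by Sobolev embedding and Minkowski's inequality. This covers the time-dependent weights below. In particular $\Phi$, $B$ and $\partial_PB$ are $\mathcal O_N$.

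Fix $r\in[r_0,N]$. We remove the fast oscillations from the energy by setting

$$
R=r+\frac{\alpha(s_*-s)}{K},\qquad y=\operatorname{Re}\mathsf T(g+iR),\qquad N\hat E=NE-B-y,\qquad \hat p=N\omega(\hat E).
$$

Then $|\hat E-E|=O(N^{-1}\log N)$. Equations (5), (6) and (13) give

$$
y=\mathcal O_R,\qquad p-\hat p=\mathcal O_R,\qquad |\hat p'|\le(R+|\hat p-g|)\,\mathcal O_R+\mathcal O_R^2. \tag{14}
$$

Gronwall's inequality on a unit interval yields

$$
|\hat p-\bar p|\le C\sqrt\alpha\,(R+|\hat p-g|). \tag{15}
$$

Together with (10), this shows that $D=|\hat p-g-ir|$ satisfies $D\ge cR$.

Next we localize the conservation of energy in frequency. With $z=g+ir$, take the weight and its divided difference

$$
\varphi(x)=\operatorname{Im}\frac r{x-z}=\frac{r^2}{(x-g)^2+r^2},\qquad \varphi[x,u]=\frac{\varphi(x)-\varphi(u)}{x-u}=-\operatorname{Im}\frac{r}{(x-z)(u-z)} .
$$

Let $G(E)=N\int_{E_0}^E\varphi(N\omega(u))\,du$. Its oscillation on $\Lambda$ is at most $\pi r/\min|\omega'|$. Define

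$$
Q=\sum_j\varphi(\nu_j)(e_j+B_j)+G(\hat E)+\varphi(\hat p)\,y+\sum_j\varphi[\nu_j,\hat p]\,T_j .
$$

By (5), the terms $(\varphi(\nu_j)-\varphi(\hat p))S_j$ cancel in $Q'$. What remains is

$$
\begin{aligned}
Q'={}&\sum_j\varphi[\nu_j,\hat p]\big((\hat p-p)S_j+\Phi\,\partial_PT_j\big)\\
&+\hat p'\Big(\varphi'(\hat p)\,y+\sum_j\partial_{\hat p}\varphi[\nu_j,\hat p]\,T_j\Big)\\
&+\Phi\sum_j\big(\varphi(\nu_j)-\varphi(\hat p)\big)\partial_PB_j .
\end{aligned}
$$

Use (13), (14) and the product form of $\varphi[x,u]$. The three lines are bounded respectively by

$$
\frac rD\,\mathcal O_r\mathcal O_R,\qquad \big(D\,\mathcal O_R+\mathcal O_R^2\big)\frac r{D^2}\,\mathcal O_r,\qquad \mathcal O_N\Big(\frac rN\,\mathcal O_r+\frac rD\,\mathcal O_N\Big).
$$

Since $D,N\ge cR$, Hölder's inequality bounds the integral of $|Q'|$ over a unit interval by $C\alpha\,r^{5/6}R^{-7/6}$. As $|R'|=\alpha/K$, summation gives

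$$
\int_0^{s_1}|Q'|\,ds\le Cr^{2/3}.
$$

Each unit interval contains a time at which the terms of $Q$ involving $B_j$, $y$ and $T_j$ are $o(1)$. Compare $Q$ at such times in $[0,1]$ and in $[s_1-1,s_1]$. The quantity $(\sum\varphi(\nu_j)e_j)^{1/2}$ changes by at most $C\sqrt{\alpha r}$ in unit time, and $\varphi\ge\frac12$ on $[g-r,g+r]$. Therefore

$$
\sum_{|\nu_j-g|\le r}e_j(s_1)\le\Big(\frac{2\pi}{\min|\omega'|}+o(1)\Big)r+Cr^{2/3}.
$$

Choosing $r_0$ with $Cr_0^{-1/3}\le\frac12$ proves (12).

**Step 4: the gap at $g$ is not crossed in time.** Constants may now depend on $r_0$, so (13) holds on $[0,s_*]$ for all $1\le r\le CN$. Let $\delta=1/(4C_1)$. By (8),

$$
|\nu_j-x|\ge c\,(1+|\nu_j-g|)\qquad\text{whenever }|x-g|\le2\delta .
$$

Redefine $N\hat E=NE-B-\mathsf T(g)$ and $\hat p=N\omega(\hat E)$. Then (14) and (15) hold with $R=1$. By (10) and (11), there is a time interval $\mathcal T$ of length at most $K/\alpha$ during which $\hat p$ goes from $g-2\delta$ to $g-\delta$ and stays between these values.

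On $\mathcal T$ put $N\tilde E=NE-B-\mathsf T(\hat p)$ and $\tilde p=N\omega(\tilde E)$. The weights in $\mathsf T(\hat p)-\mathsf T(g)$ decay quadratically, so $|\tilde p-\hat p|\le C\sqrt\alpha$. By (5) and (6),

$$
N\tilde E'=(p-\hat p)\,\mathsf S(\hat p)-\hat p'\,\partial_z\mathsf T(\hat p)+\mathcal O_N\mathcal O_1 .
$$

Let $\sigma$ be the value of $\omega'$ where $N\omega=g$. Then

$$
p-\hat p=(\sigma+o(1))\,\mathsf T(g)+\mathcal O_N,\qquad \hat p'=(\sigma+o(1))(\hat p-g)\,\mathsf S(g)+\mathcal O_1^2 .
$$

Substitute these expressions, and keep only the indices with $|\nu_j-g|\le L$, for a fixed large $L$. By (13) the discarded tails are $\mathcal O_L$. We obtain

$$
N\tilde E'=\sigma\sum_{i,j}A(\nu_i,\nu_j;\hat p)\,T_iS_j+\text{remainder}, \tag{16}
$$

$$
A(u,v;x)=\frac1{(u-g)(v-x)}-\frac{x-g}{(u-x)^2(v-g)} .
$$

The sum involves at most $C_1L$ indices. The remainder has $L^1$ norm at most $\alpha(CL^{-1/6}+o(1))$ on each unit interval.

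Choose a smooth function $0\le\psi\le1$, supported in $[g-\frac74\delta,g-\frac54\delta]$, with $\int\psi\ge\delta/4$ and $|\psi'|\le C_L$. We also require it to vanish within a distance $c_L>0$ of the boundedly many points

$$
\frac{\lambda_i\pm\lambda_j}{k_i\pm k_j},\qquad k_i\pm k_j\ne0 .
$$

Multiply (16) by $\psi(\tilde p)$ and integrate over $\mathcal T$. Since $\tilde p$ crosses the support of $\psi$, the left side has modulus at least $c\delta$, with $c$ independent of $L$. The remainder contributes at most $CKL^{-1/6}+o(1)$. For large $L$ we reach a contradiction once we show that the finite sum contributes $o(1)$.

Put $a_j=c_jU_j$, which is $O(\sqrt\alpha)$ for the retained indices. Then

$$
2k_iT_iS_j=\operatorname{Im}(a_ia_j)+\operatorname{Im}(a_i\bar a_j)+O(\alpha^{3/2}).
$$

The products $\Pi_+=a_ia_j$ and $\Pi_-=a_i\bar a_j$ satisfy

$$
\Pi_\pm'=i\big(\lambda_i\pm\lambda_j-(k_i\pm k_j)\tilde p\big)\Pi_\pm+O(\alpha^{3/2})
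$$

in $L^1$ on unit intervals. In the same sense $\hat p'$ and $\tilde p'$ are $O(\sqrt\alpha)$.

If $k_i\pm k_j\neq0$, the displayed frequency has modulus at least $c_L$ on the support of $\psi$. Integration by parts bounds the contribution by $C_L\alpha^{3/2}(K/\alpha+1)=o(1)$.

The remaining terms are $\operatorname{Im}(a_i\bar a_j)$ with $k_i=k_j$. They are antisymmetric in $i,j$, so their coefficient can be replaced by its antisymmetric part. That part is $\nu_i-\nu_j$ times a function that is bounded together with its $\hat p$-derivative. The factor $\nu_i-\nu_j$ cancels the divisor $k_i(\nu_i-\nu_j)$, and the same integration by parts applies.

This proves (9) and Theorem 1. ∎

### 4.2. $N\gg\varepsilon^{-2/3}$

We prove Theorem 2. Take $\ell=\eta^{-1/2}\to\infty$, so that $\beta_j=\ell/(Nw_j^2)$ and the time range is $s\le\ell\tau_0$. Enlarge $\Lambda$ slightly at both ends, keeping the three admissibility properties. Hats now denote Fourier transforms, and $\langle\xi\rangle=1+|\xi|$.

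By (3), the $\beta_j$ with $\lambda_j$ in any unit interval have a bounded sum. Lemma 1 therefore gives

$$
\|f\|_{L^2(s,s+1)}\le C\ell^{1/2}. \tag{17}
$$

So $E$ changes by $O(\ell^{-1/2})$ in bounded time.

Extend $P$ by zero to $s<0$. Solving (4) gives

$$
f=f_0-\mathcal K*P,\qquad \mathcal K(s)=1_{s>0}\sum_j\beta_j\cos\lambda_js,\qquad f_0=\operatorname{Re}\sum_jc_j(0)e^{i\lambda_js},
$$

where $c_j(0)=o(\beta_j)$.

Take a smooth partition of unity $\chi_n(s)=\chi(s-n)$, with $\chi$ compactly supported in $(-1,1)$. For a large fixed integer $R$, define the force from the recent past by

$$
\mathcal K_R=\mathcal K\sum_{n<R}\chi_n,\qquad f_{\rm new}=-\mathcal K_R*P .
$$

Let $\bar E_n=\int_n^{n+1}E\,ds$, $\omega_n=\omega(\bar E_n)$ and $I_n=[n-1,n+2]\cap[0,\infty)$. For a given $n$, write

$$
P=\sum_{m\ne0}u_me^{im\ell\omega_ns},\qquad u_m=P_m(E)e^{im(\theta-\ell\omega_ns)},\qquad v=\ell(E-\bar E_n).
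$$

While $E\in\Lambda$, Eq. (4) gives a rapidly decreasing sequence $d_m$ such that

$$
|u_m|\le d_m,\qquad |u_m'|\le d_m\big(|v|+|f|/\ell\big). \tag{18}
$$

**Step 1: the recent past produces friction.**

**Lemma 2.** *Fix $R$, and suppose that $E\in\Lambda$ on $[0,n+3]$. Uniformly in $n$ and in $s_1,s_2\in I_n$,*

$$
\|f_{\rm new}\|_{L^2(I_n)}\le C+o(1),\qquad\int_{s_1}^{s_2}f_{\rm new}P\,ds=-(s_2-s_1)\,\Gamma(\bar E_n)+o(1),
$$

*with $C$ independent of $R$.*

*Proof.* We have $\hat{\mathcal K}_R(\xi)=\frac12\sum_{j,\pm}\beta_jh(\xi\pm\lambda_j)$, where $h$ is the transform of $1_{s>0}\sum_{n<R}\chi_n$. Integration by parts gives $|h|\le C_R\langle\xi\rangle^{-1}$ and $|h'|\le C_R\langle\xi\rangle^{-2}$. In particular $\hat{\mathcal K}_R=O(\log\ell)$.

By (3), the measures $(\ell/N)\sum\delta_{\lambda_j}$ and $\rho(\lambda/\ell)\,d\lambda$ differ by $o(1)\langle d\rangle^{1/2}$ on intervals of length $d$. Sum by parts, starting from the point of $\ell[a,b]$ nearest to $\mp\xi$. Since $\langle d\rangle^{-3/2}$ is integrable, we obtain, uniformly in $\xi$,

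$$
\hat{\mathcal K}_R(\xi)=\int_0^\infty K_0(t)e^{-i\xi t/\ell}\sum_{n<R}\chi_n(t/\ell)\,dt+o(1).
$$

Here $K_0(t)=\int_a^bJ(w)\cos wt\,dw$ and $J=\rho/w^2$.

For large $t$, $K_0(t)=t^{-1}[J(w)\sin wt]_a^b+O(t^{-2})$. Hence $\zeta(x)=\int_0^\infty K_0e^{-ixt}dt$ converges uniformly, and is bounded and uniformly continuous, at any fixed distance from $\pm a,\pm b$. Its real part is $\frac\pi2J(|x|)$. By admissibility,

$$
\hat{\mathcal K}_R(m\ell\omega_n+\xi)=\zeta(m\omega_n)+o(1)\qquad(|\xi|\le\ell^{3/4}),
$$

uniformly in $m$.

Multiply $u_m$ by a smooth cutoff that equals one on $[n-R-1,n+2]$ and is supported in $[n-R-2,n+3]$. This does not change $f_{\rm new}$ on $I_n$. By (17) and (18), the product has a derivative of $L^2$ norm at most $C_Rd_m\ell^{1/2}$, apart from a possible jump at $s=0$. Its Fourier transform therefore has $L^2$ norm at most $C_Rd_m\ell^{-1/4}$ on $|\xi|>\ell^{3/4}$. Consequently

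$$
f_{\rm new}=-\sum_m\zeta(m\omega_n)P_m(E)e^{im\theta}+o(1)\quad\text{in }L^2(I_n).
$$

Multiply by $P$. The $\theta$-average of the main term is $-\Gamma(\bar E_n)+o(1)$. Its oscillating part has the form $\omega\partial_\theta H$, whose time integral is $o(1)$ by (4) and (17). ∎

We now prove two statements by induction on $n\le\ell\tau_0$:

$$
|\ell(\bar E_{n+1}-\bar E_n)+\Gamma(\bar E_n)|\le A\delta, \tag{19}
$$

$$
|\widehat{\chi_nP}(\xi)|\le A\sum_{m\ne0}m^{-2}\langle\xi-m\ell\omega_n\rangle^{-5/4}\qquad(|\xi|\le(b+1)\ell). \tag{20}
$$

For $n=0$ the exponent $5/4$ is replaced by $1$. The constant $A$ is fixed first. Then $\delta$ is taken arbitrarily small, then $R$ large, and finally $N$ large. The constants $c,C$ below are independent of $A,\delta,R$.

Assume (19) and (20) for all indices below $n$. Statement (19) is an Euler scheme for $\mathcal E$ with a small error, so

$$
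|\bar E_i-\mathcal E(i/\ell)|\le CA\delta+o(1)\qquad(i\le n). \tag{21}
$$

For small $\delta$ it follows that $E\in\Lambda$ on $[0,n+3]$. Since $\Gamma>0$ and $\omega'\ne0$, the numbers $\ell\omega_i$, $i\le n$, are monotone with spacings at least $c$.

**Step 2: the remote past is out of tune.** On $I_n$ we have $f=f_{\rm new}+f_{\rm old}$, where

$$
f_{\rm old}=f_0\sum_{|i-n|\le3}\chi_i\;-\sum_{k\ge R,\ i\ge0,\ |k+i-n|\le3}(\chi_k\mathcal K)*(\chi_iP).
$$

The bound on the local sums of the $\beta_j$ gives

$$
|\hat f_{\rm old}(\xi)|\le o(1)+C\big\langle\operatorname{dist}(|\xi|,\ell[a,b])\big\rangle^{-2}\sum_{i\le n+3-R}|\widehat{\chi_iP}(\xi)| .
$$

The sum is always $O(\ell)$. So the right side is $o(1)$ when $|\xi|/\ell$ is a fixed distance from the band. By (20) and the spacing of the $\ell\omega_i$, it is at most $CA$ for all $\xi$.

Now let $|\xi-m\ell\omega_n|\le cR$, with $c$ small and $|m|\omega(\Lambda)\subset[a,b]$. The terms of (20) with this same harmonic $m$ sum to at most $CAR^{-1/4}$. By admissibility, every other harmonic stays at a distance at least $c\ell$. Those terms contribute $O(\ell^{-1/4})$. Thus, for every $m$,

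$$
|\hat f_{\rm old}(\xi)|\le CAR^{-1/4}+o(1)\qquad(|\xi-m\ell\omega_n|\le cR).
$$

Define $W_m$ by $\hat W_m(\xi)=\hat f_{\rm old}(\xi-m\ell\omega_n)/(1+i\xi)$, so that $W_m'+W_m=f_{\rm old}\,e^{im\ell\omega_ns}$. The two bounds on $\hat f_{\rm old}$ give, for large $R$,

$$
\|W_m\|_{H^{1/4}}^2\le C\int\langle\xi\rangle^{-3/2}|\hat f_{\rm old}(\xi-m\ell\omega_n)|^2d\xi\le CA^2R^{-1/2}+o(1)\le\delta^2. \tag{22}
$$

**Step 3: closing the induction.** Put $Y=\sum W_mu_m$ and $W=\sum d_m|W_m|$. Then $|Y|\le W$ and $\|W\|_{L^2}\le C\delta$. Since $v'=fP$, on $I_n$ we have

$$
(v-Y)'=f_{\rm new}P+\sum_mW_m(u_m-u_m').
$$

By (18), the last sum is at most $W(1+|v-Y|+W+|f|/\ell)$.

The function $v$ has mean zero on $[n,n+1]$, so the real function $v-Y$ is $O(\delta)$ at some point of that interval. Gronwall's inequality, (17) and Lemma 2 show that $v-Y$ is bounded by $C$ on $I_n$ and has total variation at most $C$. The last sum then has $L^1$ norm $O(\delta)$. Hence

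$$
(v-Y)(s+1)-(v-Y)(s)=-\Gamma(\bar E_n)+O(\delta)\qquad(n\le s\le n+1).
$$

Averaging over $s$ proves (19), if $A$ was chosen large enough.

It remains to prove (20). We now know that $\|v\|_{L^2(I_n)}\le C$, so $\|u_m\|_{H^1(I_n)}\le Cd_m$. Combine this with (22) and the bounded variation of $v-Y$. Inside $I_n$, a shift by $h$ then changes $v$ by at most $C|h|^{1/4}$ in $L^2$. For $n\ge1$,

$$
(\chi_nu_m)'=\big[\chi_n'u_m+im\ell(\omega(E)-\omega_n)\chi_nu_m\big]+O(d_m|f|/\ell).
$$

The factor $\ell(\omega(E)-\omega_n)$ is a uniformly Lipschitz function of $v$. So a shift by $h$ changes the bracket by at most $C|m|d_m|h|^{1/4}$ in $L^1$. Taking $h=\pi/\xi$ bounds its Fourier transform by $C|m|d_m\langle\xi\rangle^{-1/4}$. With (17) we get

$$
|\widehat{\chi_nu_m}(\xi)|\le C|m|d_m\big(\langle\xi\rangle^{-5/4}+\ell^{-1/2}\langle\xi\rangle^{-1}\big).
$$

In (20) this estimate is needed only for $|\xi|\le C|m|\ell$, where $\ell^{-1/2}\le C|m|^{1/2}\langle\xi\rangle^{-1/2}$. Since $d_m$ decreases rapidly, (20) follows with a constant independent of $A,\delta,R$. For $n=0$ the jump at $s=0$ adds $Cd_m\langle\xi\rangle^{-1}$, as allowed. This closes the induction.

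Since $\delta$ is arbitrary, (21) proves the decay law.

Finally, let $w_j$ be a fixed distance from all the intervals $k\omega(\Lambda)$ of the theorem. Along the trajectory, the equation $(iw_j+\omega\partial_\theta)q=P$ then has a uniformly smooth solution. By (4) and (17), for $s\le\ell\tau_0$,

$$
\Big|\int_0^se^{i\lambda_ju}P\,du\Big|\le\frac C\ell+\frac C{\ell^2}\int_0^s|f|=O(\ell^{-1/2}).
$$

Thus $c_j=o(\beta_j)$, which means $E_j=o(1/N)$. ∎

## 5. Conclusions

At weak coupling, the number of oscillators needed to damp an anharmonic particle on the time scale $(N\varepsilon^2)^{-1}$ is

$$
N_c\asymp\varepsilon^{-2/3}=(\mu/\gamma^2)^{1/3}.
$$

The onset found numerically in [3] is therefore not a universal number, since it grows without bound as the coupling is reduced. Nor is it set by the recurrence time of the environment, which is of order $N$. The damping time equals $N^2/\alpha$. For a regular environment the golden-rule law holds whenever this time is $o(N^2)$, and fails whenever it is much larger than $N^2$.

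The scale $N_c$ is the one at which neighbouring resonances overlap. This agrees with the simultaneous appearance of chaos in [3], although we have not proved that any Lyapunov exponent is positive. The results are asymptotic and give no numerical prefactor for $N_c$. We leave open whether the logarithm is needed for random frequencies. We also leave open how the decay continues once a harmonic reaches a band edge or meets oscillators already excited by another harmonic.
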